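# The spectral gap of rank-one spin chains in every local dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $z\in\mathbb C^d\otimes\mathbb C^d$, and consider the spin chain that penalizes the state $z$ on every pair of neighbouring sites. Bravyi and Gosset determined when this chain is gapped for $d=2$, and left $d\ge3$ open. We give the answer for all $d$. The chain is gapless if and only if $z=a\otimes b+b\otimes c+\mu\, b\otimes b$, where $b$ is a unit vector, $a,c\perp b$, and $\|a\|=\|c\|>0$. In particular, every state of Schmidt rank at least three gives a gapped chain, so a random rank-one chain with $d\geq 3$ is gapped with probability one.

## 1. Introduction

Let $V=\mathbb C^d$ and $0\ne z\in V\otimes V$. Let $P_j$ be the orthogonal projection onto $z$, acting on sites $j,j+1$ of $V^{\otimes n}$. Put
$$H_n=\sum_{j=1}^{n-1}P_j .$$
The periodic Hamiltonian $H_n^\circ$ has one more term, acting on sites $n,1$. Both Hamiltonians have nonzero kernel, because $\langle z,e\otimes e\rangle=0$ for some $e\neq0$. Let $\gamma_n$ and $\gamma_n^\circ$ be their smallest positive eigenvalues. A chain is *gapped* if these eigenvalues are bounded away from zero as $n$ varies, and *gapless* otherwise.

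### Previous results

Bravyi and Gosset [BG] proved the following. For $d=2$, the open chain is gapless if and only if the two eigenvalues of
$$\begin{pmatrix}\langle z|01\rangle&\langle z|11\rangle\\-\langle z|00\rangle&-\langle z|10\rangle\end{pmatrix}\tag{1}$$
have the same nonzero modulus. They called the extension to $d\ge3$ "a challenging open problem", and proposed qutrit chains with projectors of rank one and two as the next step.

To my knowledge, the results available for general $d\ge3$ are only sufficient conditions.

* Write a unit vector as $z=\sum T_{ik}\,e_i\otimes e_k$. The three-site criterion coming from Knabe [Kn] and Fannes–Nachtergaele–Werner [FNW] gives a gap when $\|\overline TT\|<1/2$; see [L].
* Lemm [L] showed that a random interaction of rank less than $d$ gives a gapped chain with positive probability. Jauslin and Lemm [JL] extended this to larger ranks and to other lattices.
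* Hunter-Jones and Lemm [HL] showed that a random real symmetric rank-one interaction is gapped, on any bounded-degree graph, with probability tending to one as $d\to\infty$. For chains they obtain probability 99% when $d\ge15$.

### New results

Call $z$ **critical** if it can be written as
$$z=a\otimes b+b\otimes c+\mu\,b\otimes b,\qquad \|b\|=1,\quad a,c\perp b,\quad \|a\|=\|c\|>0,\quad\mu\in\mathbb C .$$

**Theorem 1 (classification).** *Let $d\ge3$.*

1. *If $z$ is not critical, then the open and periodic chains are both gapped.*
2. *If $z$ is critical, then $\gamma^\circ_{n+2}\le\gamma_n\le\dfrac{6}{n(n+1)}$ for all $n\ge3$.*

For $d=2$, criticality is equivalent to the condition of Bravyi and Gosset. For $d\ge3$ there are critical states that are not supported on two qubits, such as $|01\rangle+|12\rangle+\mu|11\rangle$.

Critical states have Schmidt rank two. Hence, for $d\ge 3$, the chain is gapped whenever $\det T\neq0$. A random $z$ therefore gives a gapped chain **with probability one**, under any distribution with a density on the complex, real, or real symmetric matrices $T$.

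For Schmidt rank at least three the result is quantitative and does not need translation invariance. For a unit vector $z$ with Schmidt coefficients $s_1\ge s_2\ge\cdots$, and for $0<\eta\le1$, put
$$\delta(z)=\sum_{i\ge3}s_i^2,\qquad F(\eta)=(\eta/3)^{8+\log_2(1/\eta)} .$$

**Theorem 2.** *Let $V_1,\dots,V_n$ be finite-dimensional Hilbert spaces. Let $z_j\in V_j\otimes V_{j+1}$ be unit vectors with $\delta(z_j)\ge\delta>0$ for all $j$. Then the smallest positive eigenvalue of $\sum_j|z_j\rangle\langle z_j|$ is at least $F(\delta)$.*

For example, $|00\rangle+\varepsilon|11\rangle+\varepsilon'|22\rangle$ is gapped for all $\varepsilon,\varepsilon'\ne0$. Here the normalized quantity $\|\overline TT\|$ tends to $1$ as $\varepsilon,\varepsilon'\to0$, so the three-site criterion does not apply.

The main tool is the following inequality. Let $Q_{[p,q]}$ denote the ground space projection of the sites $p,\dots,q$.

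**Theorem 3.** *For arbitrary nonzero vectors $z_j\in V_j\otimes V_{j+1}$,*
$$\operatorname{Tr}_{V_1}Q_{[1,n]}\ \ge\ (\dim V_1-1)\,Q_{[2,n]} .$$

For qubits this is the "monotonicity under the partial trace" of [BG].

### Method

The approach has a parallel in Kawamura's classification of sub-Cuntz states [Ka]. He expresses the overlap of a tensor $z$ with its own translates through the matricization $T$. He then compares the operator norm $\|T\|$ with the Hilbert–Schmidt norm $\|T\|_2$: an overlap that does not contract forces $z$ to factorize.

In a chain, each bond overlaps with a half-chain on each side. Theorem 3 shows that each half-chain costs at most $\|T\|^2$, whatever its length. The relevant quantity is therefore $\|T\|_2^2-2\|T\|^2$. A change of inner product at one site improves it to $\delta(z)$, so gaplessness forces Schmidt rank at most two.

For Schmidt rank two we use an approximate form of the rigidity of Cuntz states ([BJ]; [Ka, Theorem 2.3]). A vector fixed by one member of a row contraction is annihilated by the adjoints of the other members.

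Two published results are used without proof. The first is the qubit theorem above. The second is the bound of Gosset and Mozgunov [GM] for translation-invariant frustration-free chains of projections:
$$\gamma_N^\circ\ \ge\ \frac56\cdot\frac{n^2+n}{n^2-4}\Big(\gamma_n-\frac6{n(n+1)}\Big)\qquad(n>2,\ N>2n).\tag{2}$$

## 2. Reduction to a single bond

In Sections 2–4 we do not assume translation invariance. Let $P_j$ be an orthogonal projection on $V_j\otimes V_{j+1}$. For an interval $I=[p,q]$, put $H_I=\sum_{p\le j<q}P_j$. Let $G_I\subset V_p\otimes\dots\otimes V_q$ be its kernel, and let $Q_I$ be the projection onto $G_I$. For the empty interval, put $G_I=\mathbb C$ and $Q_I=1$.

Operators are extended by the identity on the other sites. Thus $Q_I\le Q_J$ when $J\subset I$, and projections belonging to disjoint intervals commute. Inner products are linear in the second argument.

The next criterion is proved by a recursion in the spirit of Kastoryano–Lucia [KL], using the telescoping sums of Nachtergaele's method [N].

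**Proposition 4.** *Let $0<\eta\le1$. Suppose that for all $1\le p\le j<q\le n$ the projection $Q'=Q_{[p,j]}Q_{[j+1,q]}$ satisfies*
$$Q'P_jQ'\ \ge\ \eta\,(Q'-Q_{[p,q]}).\tag{3}$$
*Then $H_{[1,n]}\ge F(\eta)(1-Q_{[1,n]})$.*

*Proof.* For real $m\ge1$, let $\Gamma(m)$ be the least number $\ge1$ such that $1-Q_I\le\Gamma(m)H_I$ for all intervals $I\subset[1,n]$ with at most $m$ sites. Then $\Gamma(2)=1$.

Take an interval and relabel it $[1,N]$. Let $\xi\perp G_{[1,N]}$ be a unit vector, and put
$$h=\langle\xi,H_{[1,N]}\xi\rangle,\qquad Q_j'=Q_{[1,j]}Q_{[j+1,N]} .$$
By (3),
$$\eta\|Q_j'\xi\|^2\le\|P_jQ_j'\xi\|^2 .\tag{4}$$
Since $1-Q'_j\le(1-Q_{[1,j]})+(1-Q_{[j+1,N]})$, we also have
$$\|(1-Q_j')\xi\|^2\le\Gamma(m)\big(h-\|P_j\xi\|^2\big)\qquad\text{if }N-m\le j\le m.\tag{5}$$

*Short intervals.* Let $m$ be an integer, let $2\le N\le2m$, and take $j=\lfloor N/2\rfloor$. By (5),
$$\|P_jQ_j'\xi\|^2\le2\|P_j\xi\|^2+2\|(1-Q_j')\xi\|^2\le2\Gamma(m)h .$$
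Together with (4) and (5), this gives
$$1=\|Q'_j\xi\|^2+\|(1-Q'_j)\xi\|^2\le(2/\eta+1)\Gamma(m)h.$$
Hence $\Gamma(2m)\le(3/\eta)\Gamma(m)$, and so
$$\Gamma(2^k)\le(3/\eta)^{k-1}\qquad(k\ge1).\tag{6}$$

*Long intervals.* We claim that for real $m\ge108/\eta$,
$$\Gamma(3m/2)\le\Big(1-\frac{18}{\eta m}\Big)^{-1}\Gamma(m).\tag{7}$$
It suffices to consider $m<N\le3m/2$ and $h\le1$.

Put $Q_j''=Q_{[1,j-1]}Q_{[j+2,N]}$. This projection commutes with $P_j$ and dominates $Q_j'$. Moreover,
$$\begin{aligned}Q_j''-Q_j'&=(Q_{[1,j-1]}-Q_{[1,j]})\,Q_{[j+2,N]}+Q_{[1,j]}\,(Q_{[j+2,N]}-Q_{[j+1,N]})\\&\le(Q_{[1,j-1]}-Q_{[1,j]})+(Q_{[j+2,N]}-Q_{[j+1,N]}).\end{aligned}$$
Both differences telescope, so $\sum_j\|(Q_j''-Q_j')\xi\|^2\le2$.

We have $P_jQ_j'\xi=Q_j''P_j\xi-P_j(Q_j''-Q_j')\xi$. Hence (4) yields
$$\sum_{j=1}^{N-1}\|Q_j'\xi\|^2\le\frac{2h+4}{\eta}\le\frac6\eta .$$
The interval $[N-m,m]$ contains at least $m/2-1\ge m/3$ integers, all of them in $[1,N-1]$. For one of these integers, $\|Q_j'\xi\|^2\le18/(\eta m)$. Then (5) gives $1-18/(\eta m)\le\Gamma(m)h$, which proves (7).

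*Conclusion.* Choose $k$ with $108/\eta\le2^k<216/\eta$, and apply (7) with $m=2^k(3/2)^i$ for $i=0,1,\dots$. The numbers $18/(\eta m)$ sum to at most $1/2$, so the product of the factors in (7) is at most $2$. By (6),
$$\Gamma(n)\le2(3/\eta)^{k-1}\le(3/\eta)^k\le1/F(\eta).\qquad\square$$

### The gluing map

From now on $P_j$ is the projection onto a nonzero vector $z_j$. For $p\le j<q$, put
$$K_L=G_{[p,j-1]},\qquad K_R=G_{[j+2,q]},\qquad Q'=Q_{[p,j]}Q_{[j+1,q]} .$$
Define
$$\iota:K_L\otimes K_R\to K_L\otimes V_j\otimes V_{j+1}\otimes K_R,\qquad\iota(x\otimes y)=x\otimes z_j\otimes y .$$
We call $Z=Q'\iota$ the *gluing map*.

**Lemma 5.**

*(a) If $Z^*Z\ge\eta\|z_j\|^2$, then (3) holds.*

*(b) If $Z$ is injective and $\xi\in K_L\otimes K_R$ is a unit vector, then the smallest positive eigenvalue of $H_{[p,q]}$ is at most $\|Z\xi\|^2/\|z_j\|^2$.*

*Proof.* The range of $Q'$ lies in $K_L\otimes V_j\otimes V_{j+1}\otimes K_R$, and on that space $\iota\iota^*=\|z_j\|^2P_j$. Thus
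$$ZZ^*=\|z_j\|^2\,Q'P_jQ'=\|z_j\|^2\,Q'H_{[p,q]}Q' .\tag{8}$$
The kernel of this operator inside $\operatorname{ran}Q'$ is $G_{[p,q]}$, and its nonzero eigenvalues are those of $Z^*Z$. This proves (a).

Let $\gamma$ be the smallest positive eigenvalue of $H_{[p,q]}$. Then (8) gives $ZZ^*\ge\gamma\|z_j\|^2(Q'-Q_{[p,q]})$. So every nonzero eigenvalue of $Z^*Z$ is at least $\gamma\|z_j\|^2$, which proves (b). $\square$

## 3. Proof of Theorem 3

The following lemma combines the complete positivity of the Werner–Holevo map [WH] with the argument that a positive partial transpose implies the reduction criterion [HH].

**Lemma 6.** *Let $W,K$ be finite-dimensional Hilbert spaces. Let $E$ be a projection on $W\otimes K$ with $\operatorname{Tr}_WE\le1$, and put $Q=1-E$. Then for all finite families $f_i\in W$ and $v_i\in K$,*
$$\Big\|\sum_iQ(f_i\otimes v_i)\Big\|^2\le\sum_{i,k}\|Q(f_k\otimes v_i)\|^2 .$$

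*Proof.* Fix an orthonormal basis of $W$. For $X=\sum|i\rangle\langle k|\otimes X_{ik}$, write $X^\tau=\sum|i\rangle\langle k|\otimes X_{ki}$. Put $A_{ik}=(|i\rangle\langle k|-|k\rangle\langle i|)\otimes1$. Comparing blocks gives
$$1\otimes\operatorname{Tr}_WE-E^\tau=\sum_{i<k}A_{ik}EA_{ik}^*\ \ge0 .$$
Hence $Q^\tau=1-E^\tau\ge0$.

With bars denoting conjugation in the chosen basis,
$$\langle\bar f\otimes v,\,Q^\tau(\bar g\otimes w)\rangle=\langle g\otimes v,\,Q(f\otimes w)\rangle .$$
Evaluating the positive form $Q^\tau$ on $\bar g\otimes v-\bar f\otimes w$ therefore gives
$$2\operatorname{Re}\langle f\otimes v,\,Q(g\otimes w)\rangle\le\|Q(g\otimes v)\|^2+\|Q(f\otimes w)\|^2 .$$
Apply this to each pair of cross terms in the expansion of $\|\sum_iQ(f_i\otimes v_i)\|^2$. $\square$

*Proof of Theorem 3.* Regard $E=Q_{[2,n]}-Q_{[1,n]}$ as a projection on $V_1\otimes G_{[2,n]}$. The theorem says that
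$$\operatorname{Tr}_{V_1}E\le1 .\tag{9}$$
We use induction on $n$. For $n=1$ we have $E=0$.

Let $n\ge2$, and put $K=G_{[3,n]}$. Let $Q$ be the projection of $V_2\otimes K$ onto $G_{[2,n]}$. By induction $\operatorname{Tr}_{V_2}(1-Q)\le1$, so Lemma 6 applies to $Q$.

A vector of $V_1\otimes G_{[2,n]}$ lies in $G_{[1,n]}$ exactly when it is orthogonal to $z_1\otimes K$. Therefore
$$\operatorname{ran}E=\{(1\otimes Q)(z_1\otimes v):v\in K\}.\tag{10}$$
Write $z_1=\sum_ie_i\otimes f_i$, where $(e_i)$ is an orthonormal basis of $V_1$. Define
$$C_iv=Q(f_i\otimes v),\qquad Cv=\sum_ie_i\otimes C_iv,\qquad D=C^*C=\sum_kC_k^*C_k .$$
Let $R$ be the square root of the Moore–Penrose inverse of $D$. By (10), $E=CR^2C^*$. Hence
$$\operatorname{Tr}_{V_1}E=\sum_iC_iR^2C_i^*=YY^*,\qquad\text{where}\quad Y\big((v_i)_i\big)=\sum_iC_iRv_i .$$
Lemma 6 gives
$$\Big\|\sum_iC_iRv_i\Big\|^2\le\sum_{i,k}\|C_kRv_i\|^2=\sum_i\langle v_i,RDR\,v_i\rangle\le\sum_i\|v_i\|^2 .$$
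So $\|Y\|\le1$, which proves (9). $\square$

By reflecting the chain, the same inequality holds at its right end.

## 4. Proof of Theorem 2

Fix $p\le j<q$. By Proposition 4 and Lemma 5(a), it suffices to prove $Z^*Z\ge\delta(z_j)$.

Take a Schmidt decomposition $z_j=\sum_is_i\,e_i\otimes f_i$. Here $s_2>0$, because $\delta(z_j)>0$. Let $g$ be the operator on $V_j$ that multiplies $e_1$ by $s_2/s_1$ and fixes $e_1^\perp$. It is an invertible contraction.

Define a second chain by applying $g$ at site $j$:
$$\tilde z_{j-1}=(1\otimes g)z_{j-1}\quad(\text{if }j>p),\qquad\tilde z_j=(g\otimes1)z_j ,$$
with the other vectors unchanged. We mark its objects with a tilde. The spaces $K_L$ and $K_R$ are the same for both chains.

*Comparing the gluing maps.* The orthogonal complement of $\operatorname{ran}Q'$ in $V_p\otimes\dots\otimes V_q$ is
$$M=\sum_{p\le k<q,\ k\ne j}\operatorname{ran}P_k .$$
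We have $\tilde M=gM$ and $\tilde\iota=g\iota$. Consequently
$$\|\tilde Z\xi\|=\operatorname{dist}(g\iota\xi,\,gM)\le\operatorname{dist}(\iota\xi,\,M)=\|Z\xi\| .\tag{11}$$

*Estimating the second chain.* The Schmidt coefficients $\tilde s_i$ of $\tilde z_j$ are $s_2,s_2,s_3,s_4,\dots$. Thus $\|\tilde z_j\|^2=2s_2^2+\delta(z_j)$.

On $K_L\otimes V_j\otimes V_{j+1}\otimes K_R$, consider the commuting projections $E_L=1-\tilde Q_{[p,j]}$ and $E_R=1-\tilde Q_{[j+1,q]}$. They satisfy
$$\tilde Q'=(1-E_L)(1-E_R)\ge1-E_L-E_R .$$
By (9),
$$\tilde\iota^*E_R\,\tilde\iota=\sum_i\tilde s_i^{\,2}\,\langle f_i|E_R|f_i\rangle\le s_2^2\operatorname{Tr}_{V_{j+1}}E_R\le s_2^2 .$$
The reflected form of (9) gives $\tilde\iota^*E_L\tilde\iota\le s_2^2$ in the same way. Hence
$$\tilde Z^*\tilde Z=\tilde\iota^*\tilde Q'\tilde\iota\ \ge\ \|\tilde z_j\|^2-2s_2^2=\delta(z_j).$$
By (11), the same bound holds for $Z^*Z$. $\square$

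## 5. The states $a\otimes b+b\otimes c+\mu\,b\otimes b$

We return to translation-invariant chains, with $d\ge2$. Write $G_m=G_{[1,m]}$ and $Q_m=Q_{[1,m]}$, with $G_0=\mathbb C$. On the Hilbert space $\bigoplus_{m\ge0}G_m$ define
$$S_xy=Q_{m+1}(x\otimes y)\qquad(x\in V,\ y\in G_m).$$
These are the shift operators of the subproduct system $(G_m)$ [SS].

Clearly $\|S_x\|\le\|x\|$. Since $G_{m+1}\subset V\otimes G_m$, the adjoint $S_x^*$ acts as $\langle x|\otimes1$ on $G_{m+1}$. For orthonormal $a,b$ it follows that
$$\|S_a^*u\|^2+\|S_b^*u\|^2\le\|u\|^2 .\tag{12}$$

Throughout this section, $a,b$ are orthonormal, $c\perp b$, and
$$z=a\otimes b+b\otimes c+\mu\,b\otimes b=a\otimes b-b\otimes w,\qquad w=-c-\mu b .$$
We have $S_xS_{x'}y=Q_{m+2}(x\otimes x'\otimes y)$ and $Q_{m+2}(z\otimes y)=0$. Therefore
$$S_aS_b=S_bS_w .\tag{13}$$

**Lemma 7.** *The restriction $B_m$ of $S_b^*S_b$ to $G_m$ is invertible, and*
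$$B_m^{-1}=\sum_{k=0}^mS_w^k(S_w^*)^k\Big|_{G_m} .\tag{14}$$
*The dimensions $g_m=\dim G_m$ satisfy $g_{m+1}=d\,g_m-g_{m-1}$ for $m\ge0$, where $g_{-1}=0$.*

*Proof.* We have $B_0=1$ and $g_1=d$. Let $m\ge1$, and assume the claims for $m-1$. By (10), the orthogonal complement of $G_{m+1}$ in $V\otimes G_m$ is
$$\{a\otimes S_bv-b\otimes S_wv:\ v\in G_{m-1}\}.$$
Since $S_b$ is injective on $G_{m-1}$, this space has dimension $g_{m-1}$. This gives the dimension formula.

For $y\in G_m$, the number $\|S_by\|$ is the distance from $b\otimes y$ to this space. Hence
$$\langle y,B_my\rangle=\min_{v\in G_{m-1}}\big(\|y-S_wv\|^2+\langle v,B_{m-1}v\rangle\big).$$
Define the surjection $L:G_m\oplus G_{m-1}\to G_m$ by $L(u,v')=u+S_wB_{m-1}^{-1/2}v'$. The minimum above equals
$$\min\{\|\zeta\|^2:L\zeta=y\}=\langle y,(LL^*)^{-1}y\rangle .$$
So $B_m$ is invertible, with $B_m^{-1}=LL^*=1+S_wB_{m-1}^{-1}S_w^*$. This proves (14). $\square$

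**Lemma 8.** *If $\|c\|<1$, then $S_b^*S_b\ge\kappa$ for some $\kappa>0$.*

*Proof.* By (14), $\|B_m^{-1}\|\le\sum_{k\ge0}\|S_w^k\|^2$ for every $m$. So it suffices to show that $S_w$ has spectral radius less than $1$.

Suppose not. A point $\lambda$ of maximal modulus in the spectrum of $S_w$ is an approximate eigenvalue, and $|\lambda|\ge1$. Choose unit vectors $y_k$ with $(S_w-\lambda)y_k\to0$, and put $u_k=S_by_k$. By (13), $(S_a-\lambda)u_k\to0$. Therefore
$$\|S_a^*u_k\|\,\|u_k\|\ge|\langle u_k,S_au_k\rangle|\ge\|u_k\|^2-o(1).$$
We also have
$$\|S_b^*u_k\|\ge|\langle S_b^*u_k,y_k\rangle|=\|u_k\|^2 .$$
If $\|u_k\|\to t>0$ along a subsequence, then (12) gives $t^2+t^4\le t^2$, which is impossible. Hence $u_k\to0$.

Now $S_wy_k=-S_cy_k-\mu u_k$. It follows that $|\lambda|\le\|c\|<1$, a contradiction. $\square$

**Lemma 9.** *If $\|c\|=1$, then $\gamma_{2m+2}\le2/(m+1)$ for all $m\ge0$.*

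*Proof.* Since $z$ is orthogonal to $b^\perp\otimes b^\perp$, we have $c^{\otimes m}\in G_m$. Since $\langle w,c\rangle=-1$, the vectors $(S_w^*)^kc^{\otimes m}$ have norm one for $0\le k\le m$. By (14),
$$\langle c^{\otimes m},B_m^{-1}c^{\otimes m}\rangle=m+1 .$$
So there is a unit vector $y\in G_m$ with $\|Q_{m+1}(b\otimes y)\|^2\le1/(m+1)$.

Reflecting the chain exchanges the roles of $a$ and $c$. So there is also a unit vector $x\in G_m$ with $\|Q_{m+1}(x\otimes b)\|^2\le1/(m+1)$.

Let $Z:G_m\otimes G_m\to G_{m+1}\otimes G_{m+1}$ be the gluing map at the middle bond of $[1,2m+2]$. Then
$$Z(x\otimes y)=Q_{m+1}(x\otimes a)\otimes Q_{m+1}(b\otimes y)-Q_{m+1}(x\otimes b)\otimes Q_{m+1}(w\otimes y).$$
Since $\|z\|^2=1+\|w\|^2$, this gives
$$\|Z(x\otimes y)\|^2\le\frac{(1+\|w\|)^2}{m+1}\le\frac{2\|z\|^2}{m+1}.$$

By Lemma 5(b), it remains to show that $Z$ is injective. The recursion of Lemma 7 implies, for $p\ge1$ and $q\ge0$,
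$$g_{p+q}=g_pg_q-g_{p-1}g_{q-1}.$$
Indeed, both sides satisfy the same recursion in $q$, and they agree at $q=0,1$. By (8), the rank of $Z$ is $g_{m+1}^2-g_{2m+2}=g_m^2$. This is the dimension of its domain. $\square$

## 6. Proof of Theorem 1

Rescaling $z$ does not change the Hamiltonian, and reflecting the chain does not change its spectrum.

### Critical states

Rescale so that $\|a\|=\|c\|=1$. By Lemma 9, $\gamma_n\to0$ along even $n$.

Since $d\ge3$, there are unit vectors $\alpha\perp\{b,c\}$ and $\beta\perp\{a,b\}$. Let $\xi$ be an eigenvector of $H_n$ with eigenvalue $\gamma_n$, and place $\xi\otimes\alpha\otimes\beta$ on a ring of $n+2$ sites. The three additional projections annihilate this vector, because $z$ is orthogonal to $V\otimes\alpha$, to $\alpha\otimes\beta$, and to $\beta\otimes V$. So $\gamma_n$ is an eigenvalue of $H_{n+2}^\circ$, and $\gamma^\circ_{n+2}\le\gamma_n$.

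In particular, $\gamma_N^\circ\to0$ along even $N$. Then (2) forces $\gamma_n\le6/(n(n+1))$ for every $n\ge3$.

### Non-critical states

It suffices to show that the open chain is gapped. The periodic chain is then gapped by (2), applied with one sufficiently large $n$.

Let $U_L,U_R\subset V$ be the smallest subspaces with $z\in U_L\otimes U_R$. Their common dimension is the Schmidt rank of $z$. The following three cases cover all possibilities.

**Case 1: the Schmidt rank is at least three.** Apply Theorem 2.

**Case 2: $\dim(U_L+U_R)\le2$.** Choose a two-dimensional subspace $U\supset U_L+U_R$. Choose a unit vector $e\in U$ with $\langle z,e\otimes e\rangle=0$, and complete it to an orthonormal basis $e,b$ of $U$. Then
$$z=s\,e\otimes b+t\,b\otimes e+\mu\,b\otimes b$$
for some scalars $s,t,\mu$. In the basis $|0\rangle=e$, $|1\rangle=b$, the matrix (1) is triangular, with eigenvalues $\bar s$ and $-\bar t$. Since $z$ is not critical, we do not have $|s|=|t|>0$. By [BG], the qubit chain with site space $U$ is gapped.

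The single-site projections onto $U$ commute with every $P_j$. On each of their joint eigenspaces, $H_n$ is a sum of copies of the qubit Hamiltonian acting on disjoint intervals. Hence $H_n$ is gapped.

**Case 3: the Schmidt rank is two and $U_L\ne U_R$.** By Proposition 4 and Lemma 5(a), it suffices to bound all gluing maps below by one positive constant.

Let $\pi$ and $\pi'$ be the projections onto $U_R^\perp$ and $U_L^\perp$, respectively. For $\alpha\in U_R^\perp$ and $\beta\in U_L^\perp$, we have
$$G_m\otimes\alpha\subset G_{m+1},\qquad\beta\otimes G_m\subset G_{m+1}.\tag{15}$$

*Suppose first that $(\pi\otimes\pi')z\ne0$.* Choose unit vectors $\alpha\in U_R^\perp$ and $\beta\in U_L^\perp$ with $\langle\alpha\otimes\beta,z\rangle\ne0$. By (15), the space $K_L\otimes\alpha\otimes\beta\otimes K_R$ lies in $\operatorname{ran}Q'$. Projecting $\iota\xi$ onto it gives
$$\|Z\xi\|\ge|\langle\alpha\otimes\beta,z\rangle|\,\|\xi\| ,$$
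as required.

*Suppose now that $(\pi\otimes\pi')z=0$.* If $U_L\cap U_R$ were zero, then $\pi\otimes\pi'$ would be injective on $U_L\otimes U_R$. So $U_L\cap U_R=\mathbb Cb$ for a unit vector $b$.

Choose orthonormal bases $a_0,b$ of $U_L$ and $b,c_0$ of $U_R$. Then $\pi b=\pi'b=0$, while $\pi a_0\ne0$ and $\pi'c_0\ne0$. The coefficient of $a_0\otimes c_0$ in $z$ must therefore vanish. Thus
$$z=a\otimes b+b\otimes c+\mu\,b\otimes b,\qquad a\in\mathbb Ca_0,\quad c\in\mathbb Cc_0 .$$
Both $a$ and $c$ are nonzero, because the Schmidt rank is two. Their norms differ, because $z$ is not critical. After reflecting and rescaling, we may assume $\|c\|<\|a\|=1$.

Put $\alpha=\pi a/\|\pi a\|$. Then $(\langle\alpha|\otimes1)z=\|\pi a\|\,b$. By (15), the space $K_L\otimes\alpha\otimes G_{[j+1,q]}$ lies in $\operatorname{ran}Q'$. Projecting $\iota\xi$ onto it and using Lemma 8 gives
$$\|Z\xi\|\ge\|\pi a\|\,\|(1\otimes S_b)\xi\|\ge\|\pi a\|\sqrt\kappa\,\|\xi\| .$$
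The constant does not depend on $p,j,q$. This completes the proof. $\square$

## 7. The rate at which the gap closes

Bravyi and Gosset also asked how the gap scales in the gapless phase. The order $n^{-2}$ in Theorem 1 is attained by the singlet, for which $\gamma_n=1-\cos(\pi/n)$. It is not attained by every critical state.

**Proposition 10.** *Let $z=a\otimes b-b\otimes a-b\otimes b$ with $a,b$ orthonormal. Then for $n\ge2$,*
$$\gamma_n\le\tfrac43(n-1)\tan^4\frac{\pi}{n+1}=O(n^{-3}).$$

*Proof.* Work in the invariant subspace $(\operatorname{span}\{a,b\})^{\otimes n}$. By Lemma 7 with $d=2$, the ground space there has dimension $n+1$.

The vectors $\bigotimes_{j=1}^n((t-j)a+b)$, for $t\in\mathbb C$, are ground states. Expanding in the basis $a,\ b-ja$ at site $j$ shows that they span a space of dimension $n+1$. So they span the ground space. Each of them is annihilated by the projection $\Pi$ onto
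$$r=a\otimes b-b\otimes a-(n-1)\,b\otimes b,$$
acting on sites $1$ and $n$. Hence $\Pi$ annihilates the ground space.

Put $\varphi=\pi/(n+1)$, $u_j=-\tan\varphi\,\cot(j\varphi)$ and $x_j=a+u_jb$. Let $\Phi$ be the normalization of $x_1\otimes\dots\otimes x_n$. The subtraction formula for the cotangent gives
$$\langle z,x_j\otimes x_{j+1}\rangle=u_{j+1}-u_j-u_ju_{j+1}=\tan^2\varphi .$$
Since $\|z\|^2=3$ and $\|x_j\|\ge1$, it follows that $\langle\Phi,H_n\Phi\rangle\le\frac13(n-1)\tan^4\varphi$.

On the other hand, $u_1=-1$ and $u_n=1$. So $\langle r,x_1\otimes x_n\rangle=n+1\ge\|r\|$, while $\|x_1\|\,\|x_n\|=2$. Thus $\|(1-Q_n)\Phi\|\ge\|\Pi\Phi\|\ge\frac12$. The claim follows from $H_n\ge\gamma_n(1-Q_n)$. $\square$

Theorem 1 settles the rank-one case of the problem of Bravyi and Gosset in every dimension. Interactions of rank two or more are not classified here. Proposition 4 applies to them, but the proof of Theorem 3 uses rank one.
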